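\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,a4}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Form Categories]{Form categories, obstructions to isometry and systems of forms in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

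\begin{abstract}
We show that the forms attached to any quadratic functor on an additive category, such as systems of sesquilinear, quadratic and linear forms, are equivalent to the unimodular forms over a form category. We then reduce these to \emph{even} unimodular forms: once the linear data agree, stable isometry is decided by one additive equation and one Witt class. Nothing is assumed about the category or about $2$. For semiperfect endomorphism rings the same obstructions decide isometry, and for complete semilocal ones the Witt class lives over division rings.

As applications, we determine exactly which systems cancel from orthogonal sums, characterize henselian local rings by cancellation of systems, and find a new kind of failure of the weak Hasse principle in characteristic $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Bayer-Fluckiger, First and Moldovan \cite{BFM}, building on \cite{BFa} and \cite{BM}, identified systems of sesquilinear forms over a hermitian category with unimodular hermitian forms over a second hermitian category. If $2$ is invertible and the endomorphism rings are complete semilocal, the theory of Quebbemann, Scharlau and Schulte \cite{QSS} then shows that a system is determined by a linear object and finitely many forms over division rings. First \cite{Fi15} later removed completeness from the resulting cancellation theorem. When $2$ is not invertible, the method stops. Systems of quadratic forms are not covered by the equivalence. Moreover, the hermitian forms it produces need not be even, and then they do not cancel and need not be determined by their reductions modulo the radical.

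This paper extends both the equivalence and the reduction it serves, with no assumption on $2$. The equivalence holds for every quadratic functor, provided hermitian categories are replaced by form categories (Theorem~\ref{TH:equiv}); it is false without this replacement (Proposition~\ref{PR:no-herm}). The main step comes next. To two unimodular forms with the same linear data we attach an obstruction $\delta$ in the cokernel of an explicit additive map and, if $\delta=0$, an obstruction $\vartheta$ in a quotient of the Witt group of even forms. Over an arbitrary form category, both vanish exactly when the forms are stably isometric (Theorem~\ref{TH:stable}). If the endomorphism rings are semiperfect, they vanish exactly when the forms are isometric. In particular, over any field or complete noetherian local ring, isometry of systems reduces to linear algebra, one additive equation and Witt groups of division rings (Theorem~\ref{TH:systems}). As in \cite{QSS}, the linear objects themselves are not classified.

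Under the semiperfect hypothesis, we deduce that a system cancels from all orthogonal sums if and only if it satisfies an Euler identity, and that $q\perp q\cong q\perp q'\cong q'\perp q'$ always implies $q\cong q'$ (Theorem~\ref{TH:cancel}). We also show that the reduction is sharp in two respects. Stable isometry cannot be replaced by isometry for systems over \emph{any} non-henselian local ring (Theorem~\ref{TH:hensel}). The obstruction $\delta$ cannot be omitted, and it alone can violate the weak Hasse principle (Corollary~\ref{CR:hasse}).

Several ideas come from earlier work. Quadratic functors and form categories are taken from Baues \cite{Ba} and Schlichting \cite{Sc}. The category in section~\ref{S:equiv} generalizes the twisted double arrows of \cite{BFM} and is an additive version of the pairings construction of Calm\`es et al.\ \cite[\S7.3]{CDH} for stable $\infty$-categories; this step is formal. The shape of the obstructions was suggested by Weiss's comparison of quadratic and symmetric $L$-groups \cite{We}, which we do not use. For single symmetric forms over fields of characteristic $2$ and over dyadic local fields, complete invariants are due to Milnor \cite{Mi} and O'Meara \cite[\S93]{OM}, and O'Meara's cancellation laws are the model for Theorem~\ref{TH:cancel}(i). Keller \cite{Ke} showed that cancellation can fail over semilocal rings; see also \cite{BFi}.

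\medskip

Sections~\ref{S:forms} and~\ref{S:formcat} set up quadratic functors and form categories. The equivalence is proved in section~\ref{S:equiv} and the reduction in section~\ref{S:reduction}. Section~\ref{S:appl} contains the applications.

\section{Sesquilinear and Quadratic Forms}\label{S:forms}

Let $\catC$ be an additive category. All additive categories are assumed essentially small.

\begin{dfn}
A \emph{quadratic functor} on $\catC$ consists of:
\begin{enumerate}[(a)]
\item a contravariant functor $Q$ to abelian groups, not necessarily additive; the pullback of $q\in Q(X)$ along $f:U\to X$ is written $q(f)$;
\item a biadditive functor $B(X,Y)$, contravariant in both variables, with pullbacks written $b(f,g)$, and natural isomorphisms $B(X,Y)\to B(Y,X)$, $b\mapsto b^t$, with $b^{tt}=b$;
\item natural homomorphisms $R:Q(X)\to B(X,X)$ and $T:B(X,X)\to Q(X)$.
\end{enumerate}
We require $T(b^t)=T(b)$, $R(q)^t=R(q)$, $RT(b)=b+b^t$ and
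\begin{equation}\label{EQ:quad}
q(f+g)=q(f)+q(g)+T\big(R(q)(f,g)\big).
\end{equation}
\end{dfn}

A \emph{$Q$-form} is a pair $(M,q)$ with $q\in Q(M)$. An \emph{isometry} $(M,q)\to(M',q')$ is an isomorphism $f$ with $q'(f)=q$. The \emph{orthogonal sum} $q\perp q'$ is the sum of the pullbacks of $q$ and $q'$ to $M\oplus M'$.

\begin{example}\label{EX:functors}
(i) Let $(\catC,*,\omega)$ be a hermitian category in the sense of \cite{BFM}. For $f:X\to Y^*$, put $f^\dagger=f^*\omega_Y$. Sesquilinear forms are the $Q$-forms for $Q(X)=\Hom(X,X^*)$ and $B(X,Y)=\Hom(X,Y^*)^2$, with
\[
(f,g)^t=(g^\dagger,f^\dagger),\qquad R(s)=(s^\dagger,s),\qquad T(f,g)=f^\dagger+g.
\]

(ii) On modules over a commutative ring, let $Q$ and $B$ consist of the quadratic and the bilinear forms. Let $R(q)$ be the polar form $b_q$, and let $T(b)$ be $x\mapsto b(x,x)$.

(iii) An additive functor, such as that of linear forms, is quadratic with $B=0$.

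(iv) Products of quadratic functors are quadratic. Thus \emph{systems} of forms of the above kinds, with any family of hermitian structures, are $Q$-forms.
\end{example}

Call $(M,q)$ \emph{split} if $M=X\oplus Y$ with $q$ vanishing on $X$ and on $Y$. By \eqref{EQ:quad}, this means that $q=T(b(p_X,p_Y))$ for some $b\in B(X,Y)$, where $p_X,p_Y$ are the projections. Two $Q$-forms are \emph{stably isometric} if they become isometric after adding a split form to each.

Call $(M,q)$ \emph{Eulerian} if $q=T(R(q)(1,\phi))$ for some $\phi\in\End(M)$. For a system of sesquilinear forms $s_i$ and quadratic forms $q_j$ on a module, this asks for a single $\phi$ such that
\[
s_i(x,y)=s_i(\phi x,y)+s_i(x,\phi y),\qquad q_j(x)=b_{q_j}(x,\phi x)
\]
for all $i,j$. If $2$ is invertible, $\phi=\frac12$ works. Split forms are Eulerian, with $\phi$ the projection onto $Y$.

\section{Form Categories}\label{S:formcat}

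\subsection{Preliminaries}

A \emph{form category} is an additive category $\catD$ with an additive contravariant functor $*$ satisfying $**=\mathrm{id}$, and a quadratic functor $Q$ for which
\[
B(X,Y)=\Hom(X,Y^*),\qquad b(f,g)=g^*bf,\qquad b^t=b^*.
\]
A form $(Z,q)$ over $\catD$ is \emph{unimodular} if $R(q):Z\to Z^*$ is an isomorphism.

We compute with variables. A \emph{variable in $X$} is a morphism $x:U\to X$, where $U$ is the same for all variables in a formula. Taking the variables to be the projections of a direct sum, a formula defines a form on that sum. For variables $x$ in $X$ and $\xi$ in $X^*$, put $\langle x,\xi\rangle=T(x^*\xi)$. This symbol is biadditive and symmetric, and $\langle fx,\eta\rangle=\langle x,f^*\eta\rangle$. With $h=R(q)$, equation \eqref{EQ:quad} gives
\[
q(x+y)=q(x)+q(y)+\langle hx,y\rangle,\qquad q(x)+q(-x)=\langle hx,x\rangle.
\]

\subsection{Even Forms}

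A form over $\catD$ is \emph{even} if it lies in the image of $T$, that is, if it equals $\langle nx,x\rangle$ for some $n$. Even forms satisfy $q(-x)=q(x)$. Write $[q]$ for the class of $q$ modulo even forms, and $[q]f$ for $[q(f)]$. By \eqref{EQ:quad}, $[q]f$ is additive in $f$.

The \emph{hyperbolic} form $\HH(X)$ is the form $\langle x,\xi\rangle$ on $X\oplus X^*$. It is even and unimodular, and $\HH(X)\cong\HH(X^*)\cong-\HH(X)$. Two unimodular forms are \emph{stably isometric} if $q\perp\HH(X)\cong q'\perp\HH(X')$ for some $X,X'$.

\begin{lem}\label{LM:split}
Let $\mu(y,x,u)$ be a form on $Y\oplus X\oplus X'$. Suppose that $\mu(y,x,0)=\theta(y)$, that $\mu(0,0,u)$ is even, and that the cross term between $x$ and $u$ is $\langle mx,u\rangle$ with $m$ an isomorphism. Then $\mu\cong\theta\perp\HH(X')$.
\end{lem}

\begin{proof}
We have $\mu=\theta(y)+\langle \ell y+mx+nu,u\rangle$ for suitable $\ell$ and $n$. Take $\ell y+mx+nu$ as a new variable in place of $x$.
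\end{proof}

\begin{lem}\label{LM:absorb}
Let $(Z,q)$ and $(X,r)$ be unimodular, and suppose that $[r]=[q]f$ for some $f:X\to Z$. Then $q\perp r\perp -r\cong q\perp\HH(X)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{LM:split} to $q(y-fu)+r(x+u)-r(x)$.
\end{proof}

Taking $Z=0$ shows that the stable isometry classes $\cl(\theta)$ of even unimodular forms $\theta$ constitute a group. This is the \emph{Witt group} $W(\catD)$.

\subsection{Transfer}\label{SS:transfer}

The idempotent completion of $\catD$ is a form category, with $Q(X,e)=\{q\in Q(X):q(e)=q\}$. Given a unimodular form $(Z,q)$, let $\catD_Z$ be its full subcategory of summands of the objects $Z^n$. Put
\[
h=R(q),\quad E=\End(Z),\quad \sigma(a)=h^{-1}a^*h,\quad \Lambda=\{a\in E:T(ha)=0\}.
\]
The functor $\Hom(Z,-)$ identifies $\catD_Z$ with the finitely generated projective $E$-modules. The kernel of $T$ on $Z^n$ consists of the skew-hermitian matrices with diagonal entries in $\Lambda$. Hence the even forms over $\catD_Z$ are the usual quadratic forms over the ring with form parameter $(E,\sigma,\Lambda)$; see \cite{Kn}, \cite{QSS}.

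Suppose that $E$ is \emph{complete semilocal}, that is, semilocal and $\Jac(E)$-adically complete. Then reduction modulo $\Jac(E)$ is bijective on isometry classes of unimodular quadratic forms (\cite[\S2]{QSS}, \cite[II.4.6]{Kn}). By hermitian Morita theory,
\begin{equation}\label{EQ:division}
W(\catD_Z)\cong\bigoplus_i W(D_i,\sigma_i,\epsilon_i,\Lambda_i).
\end{equation}
Here $i$ runs over the $\sigma$-stable simple factors of $E/\Jac(E)$, and each summand is the Witt group of a division ring with involution, sign and form parameter.

\section{An Equivalence of Categories}\label{S:equiv}

\subsection{The Category of Pairings}

Let $Q$ be a quadratic functor on $\catC$. The objects of $\Pair(\catC,Q)$ are the triples $Z=(X,Y,b)$ with $b\in B(X,Y)$. A morphism $(X_1,Y_1,b_1)\to(X,Y,b)$ is a pair $(f,g)$ with $f:X_1\to X$, $g:Y\to Y_1$ and $b(f,1)=b_1(1,g)$. This is an additive category, with duality $Z^*=(Y,X,b^t)$, $(f,g)^*=(g,f)$. A morphism $Z\to Z^*$ is thus a pair $\phi,\psi:X\to Y$ with $b(1,\phi)^t=b(1,\psi)$. Define
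\begin{gather*}
\tQ(Z)=\{(\phi,q)\in\Hom(X,Y)\times Q(X):R(q)=b(1,\phi)\},\\
(\phi,q)(f,g)=(g\phi f,q(f)),\\
\widetilde R(\phi,q)=(\phi,\phi),\qquad
\widetilde T(\phi,\psi)=\big(\phi+\psi,\,T(b(1,\phi))\big).
\end{gather*}

\begin{thm}\label{TH:equiv}
These data make $\Pair(\catC,Q)$ a form category. The functor
\[
F(M,q)=\big((M,M,R(q)),(1,q)\big),\qquad F(f)=(f,f^{-1}),
\]
is an equivalence from the $Q$-forms to the unimodular forms over $\Pair(\catC,Q)$, the morphisms on both sides being isometries. It respects orthogonal sums. Split forms correspond to hyperbolic forms, and Eulerian forms to even forms.
\end{thm}

\begin{proof}
For a morphism $(f,g)$ as above, $b_1(1,g\phi f)=b(f,\phi f)$. This shows that pullbacks are well defined and that $\widetilde T$ is natural. The equality $b(1,\phi)^t=b(1,\psi)$ shows that $\widetilde T$ takes values in $\tQ$ and that $\widetilde T(\phi,\psi)=\widetilde T(\psi,\phi)$. The identities involving $\widetilde R$ are clear. If $(f',g')$ is a second morphism, then
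\[
\widetilde T\big((f',g')^*(\phi,\phi)(f,g)\big)=\big(g'\phi f+g\phi f',\,T(R(q)(f',f))\big),
\]
which gives \eqref{EQ:quad} for $\tQ$.

An isometry $F(M,q)\to F(M',q')$ is an isomorphism $(f,g)$ with $gf=1$ and $q'(f)=q$, so $F$ is fully faithful. A form $(\phi,q)$ on $(X,Y,b)$ is unimodular exactly when $\phi$ is invertible, and then $(1,\phi)$ is an isometry from it to $F(X,q)$. Thus $F$ is an equivalence, and it visibly respects sums.

The $Q$-component of $\HH(X,Y,b)$ is $T(b(p_X,p_Y))$, the general split form. If $(1,q)=\widetilde T(\phi,\psi)$, then $q$ is Eulerian. Conversely, let $q=T(R(q)(1,\phi))$. Applying $R$ shows that $(\phi,1-\phi)$ is a morphism, and $\widetilde T$ maps it to $(1,q)$.
\end{proof}

We call $(M,M,R(q))$ the \emph{pairing} of $q$.

\begin{remark}
For systems of sesquilinear forms, $R$ is a bijection onto the symmetric elements of $B(X,X)$, and hence so is $\widetilde R$. In this case $\Pair(\catC,Q)$ is the category of twisted double arrows, and Theorem~\ref{TH:equiv} is \cite[Th.~3.2 and Th.~4.1]{BFM}.
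\end{remark}

\subsection{Hermitian Forms Do Not Suffice}

\begin{prp}\label{PR:no-herm}
There is no equivalence respecting orthogonal sums between the quadratic forms on finite dimensional $\F_2$-spaces and the unimodular hermitian forms over a hermitian category.
\end{prp}

\begin{proof}
Suppose there is one. Let $E$ be the endomorphism ring of the object carrying the image of the form $x^2$, with its adjoint involution $a\mapsto\bar a$. Then $U_n=\{g\in\GL_n(E):\bar g^tg=1\}$ is the isometry group of $(x_1+\dots+x_n)^2$. It therefore has order $1,2,24$ for $n=1,2,3$.

As $-1\in U_1$, we have $2=0$ in $E$. If $a=\bar a$, then $\left[\begin{smallmatrix}1+a&a\\a&1+a\end{smallmatrix}\right]\in U_2$, so $0$ and $1$ are the only symmetric elements. Suppose $a+\bar a=1$. If $a\bar a=1$, then $a$ is a nontrivial element of $U_1$. If $a\bar a=0$, then $a$ is idempotent and $g\mapsto ag+\bar a(g^t)^{-1}$ embeds $\GL_2(\F_2)$ in $U_2$. Both are impossible. So every element is symmetric and $E=\F_2$. But then $U_3$ consists of the six permutation matrices.
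\end{proof}

\section{Reduction to Even Forms}\label{S:reduction}

Fix a form category $\catD$ and a unimodular form $(Z,q)$, and put $h=R(q)$. For $f:P\to Z$, let $\bar f=f^*h:Z\to P^*$, so that $\langle hv,ft\rangle=\langle\bar fv,t\rangle$.

\subsection{Modifications}

Let $\alpha:P\to Z$ satisfy $[q]\alpha=0$. Define the abelian group
\[
G_\alpha=\{(\gamma,\kappa)\in\Hom(P^*,Z)\times Q(P^*):[\kappa]=[q]\gamma\}.
\]
A \emph{modification} of $q$ is a choice of such an $\alpha$ and of $s=(\gamma,\kappa)\in G_\alpha$. It defines forms on $Z$ and on $P\oplus P^*$:
\begin{align*}
\Psi_s(v)&=\kappa(\bar\alpha v)+\langle hv,\gamma\bar\alpha v\rangle,\\
\theta_s(t,\xi)&=q(\alpha t+\gamma\xi)+\langle t,\xi\rangle-\kappa(\xi).
\end{align*}
The map $s\mapsto\Psi_s$ is additive on $G_\alpha$, and $\theta_s$ is even.

\begin{lem}\label{LM:complement}
If $q+\Psi_s$ is unimodular, then $q\perp\HH(P)\cong(q+\Psi_s)\perp\theta_s$. In particular, $\theta_s$ is unimodular.
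\end{lem}

\begin{proof}
Write $\kappa(\xi)=q(\gamma\xi)+\langle z\xi,\xi\rangle$ with $z:P^*\to P$. Let $V(w,p,\xi)=q(w)+\langle p,\xi\rangle$. The pullback of $V$ along
\[
j(v)=(v+\gamma\bar\alpha v,\ z\bar\alpha v,\ \bar\alpha v)
\]
is $q+\Psi_s$. As this form is unimodular, it suffices to identify the kernel of $j^*R(V)$ with $\theta_s$. The kernel is given by the equation $w+\alpha t=0$, where $t=\bar\gamma w+z^*\xi+p$. It is therefore parametrized by
\[
(t,\xi)\mapsto(-\alpha t,\ t+\bar\gamma\alpha t-z^*\xi,\ \xi).
\]
Since $q(\alpha)$ is even, $V$ pulls back to $q(\alpha t)+\langle t+\bar\gamma\alpha t-z\xi,\xi\rangle=\theta_s(t,\xi)$.
\end{proof}

The form $\theta_s$ does not depend additively on $s$. The key point is that its Witt class does, along the kernel of $\Psi$.

\begin{lem}\label{LM:additive}
If $s,s'\in G_\alpha$ and $\Psi_{s'}=0$, then $\theta_s\perp\theta_{s'}\cong\theta_{s+s'}\perp\HH(P)$.
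\end{lem}

\begin{proof}
Write $s=(\gamma,\kappa)$ and $s'=(\gamma',\kappa')$. Put $k=R(\kappa')$ and $\lambda=k\bar\alpha+\overline{\gamma'}:Z\to P$. The equation $R(\Psi_{s'})=0$ says that $\gamma'\bar\alpha=-\alpha\lambda$.

Let $\mu=\theta_s(t,\xi)+\theta_{s'}(t',\xi')$, and put $w=\alpha t+\gamma\xi$ and $w'=\alpha t'+\gamma'\xi'$. Replace $t',\xi'$ by new variables $\tau,\eta$, defined by
\[
t'=\tau-t+\lambda w,\qquad \xi'=\xi+\bar\alpha w+\eta.
\]
First let $\eta=0$. Then $w+w'=\alpha\tau+(\gamma+\gamma')\xi$, and
\begin{align*}
q(w)+q(w')&=q(w+w')-\langle hw,\alpha t'\rangle-\langle\overline{\gamma'}w,\xi\rangle-\langle hw,\gamma'\bar\alpha w\rangle,\\
\langle t',\xi'\rangle&=\langle t',\xi\rangle+\langle hw,\alpha t'\rangle,\\
\kappa'(\xi')&=\kappa'(\xi)+\langle k\bar\alpha w,\xi\rangle-\langle hw,\gamma'\bar\alpha w\rangle,
\end{align*}
where the last line uses $\Psi_{s'}(w)=0$. Hence
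\[
\mu=q(w+w')+\langle t+t'-\lambda w,\xi\rangle-(\kappa+\kappa')(\xi)=\theta_{s+s'}(\tau,\xi).
\]
To find the cross term between $t$ and $\eta$, let $\tau=0$ and $\xi=0$. At $\eta=0$ we then have $w'=-\alpha t$, $t'=-t+\lambda\alpha t$ and $\xi'=\bar\alpha\alpha t$. The cross term is
\[
\langle\overline{\gamma'}w'+t'-k\xi',\eta\rangle=-\langle t,\eta\rangle.
\]
Since $\mu$ is even, Lemma~\ref{LM:split} applies.
\end{proof}

\begin{lem}\label{LM:push}
Let $\alpha':P'\to Z$ satisfy $[q]\alpha'=0$, and let $\alpha=\alpha'\phi$. For $s=(\gamma,\kappa)\in G_\alpha$, put $s'=(\gamma\phi^*,\kappa(\phi^*))\in G_{\alpha'}$. Then $\Psi_{s'}=\Psi_s$ and $\theta_s\perp\HH(P')\cong\theta_{s'}\perp\HH(P)$.
\end{lem}

\begin{proof}
The first claim follows from $\bar\alpha=\phi^*\overline{\alpha'}$. For the second, consider the even form
\[
\mu=q(\alpha t+\alpha't'+\gamma\xi)+\langle t,\xi\rangle+\langle t',\xi'\rangle-\kappa(\xi).
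\]
At $t'=0$ it equals $\theta_s(t,\xi)$, so $\mu\cong\theta_s\perp\HH(P')$ by Lemma~\ref{LM:split}. Now substitute $t'=\tau-\phi t$ and $\xi=\eta+\phi^*\xi'$. At $\eta=0$ the form equals $\theta_{s'}(\tau,\xi')$, and $t$ occurs only in the term $\langle t,\eta\rangle$. So $\mu\cong\theta_{s'}\perp\HH(P)$.
\end{proof}

\subsection{The Two Obstructions}

Any two morphisms $\alpha_1,\alpha_2$ with $[q]\alpha_i=0$ factor through $(\alpha_1,\alpha_2):P_1\oplus P_2\to Z$, which has the same property. By the three lemmas, it follows that
\[
\Sigma(q)=\{\Psi_s\}\subseteq Q(Z),\qquad \Omega(q)=\{\cl(\theta_s):\Psi_s=0\}\subseteq W(\catD)
\]
are subgroups, where $s$ runs over all modifications. It also follows that if $\Psi\in\Sigma(q)$ and $q+\Psi$ is unimodular, then $\{\cl(\theta_s):\Psi_s=\Psi\}$ is a coset of $\Omega(q)$.

A unimodular form $(Z',q')$ has the \emph{same linear type} as $q$ if $[q']u=[q]$ for some isomorphism $u:Z\to Z'$. This condition is linear in $u$, apart from invertibility, and it holds for isometric forms. Choosing $u$, we may assume that $Z'=Z$ and $[q']=[q]$. Put $h'=R(q')$ and
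\[
q^\circ=q'(h'^{-1}h),
\]
a form isometric to $q'$.

\begin{dfn}
The \emph{additive obstruction} $\delta(q')$ is the class of $q^\circ-q$ in $Q(Z)/\Sigma(q)$. If it vanishes, the \emph{Witt obstruction} $\vartheta(q')\in W(\catD)/\Omega(q)$ is the coset $\{\cl(\theta_s):\Psi_s=q^\circ-q\}$.
\end{dfn}

\begin{thm}\label{TH:stable}
Let $q,q'$ be unimodular forms on an object $Z$ of any form category, with $[q']=[q]$.
\begin{enumerate}[\rm(i)]
\item We have $\delta(q')=0$ if and only if $q\perp\HH(X)\cong q'\perp\theta$ for some object $X$ and some even unimodular form $\theta$. The Witt classes of all such $\theta$ make up the coset $\vartheta(q')$.
\item The forms $q$ and $q'$ are stably isometric if and only if $\delta(q')=0$ and $\vartheta(q')=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (ii) follows from (i). If $\Psi_s=q^\circ-q$, then $q\perp\HH(P)\cong q'\perp\theta_s$ by Lemma~\ref{LM:complement}. It remains to start from an isometry $(j,i):q'\perp\theta\to q\perp\HH(X)$ and to find $s$ with $\Psi_s=q^\circ-q$ and $\cl(\theta_s)=\cl(\theta)$.

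Put $V=q\perp\HH(X)$, $P=Z\oplus X\oplus X^*$ and $g=R(V)$. Let $\iota:Z\to P$ and $p:P\to Z$ be the inclusion and the projection, and let $\pi:P\to Z$ be the first component of $(j,i)^{-1}$. Then
\[
g\iota=p^*h,\qquad gj=\pi^*h',\qquad [q]p=[V]=[q']\pi=[q]\pi.
\]
We therefore obtain a modification $s$ by setting
\[
\alpha=\pi-p,\qquad\gamma=pg^{-1},\qquad\kappa=V(g^{-1}).
\]
Since $jh'^{-1}h=\iota+g^{-1}\bar\alpha$, we have
\[
q^\circ(v)=V(\iota v+g^{-1}\bar\alpha v)=q(v)+\Psi_s(v).
\]
Substituting $\xi=g(t+u)$ in $\theta_s$ gives $q(\pi t+pu)+V(-t)-V(u)$. Write $t=jt_1+it_2$ and $u=(u_1,u_2)$, with $u_1$ in $Z$ and $u_2$ in $X\oplus X^*$. The form becomes
\[
\langle hu_1,t_1\rangle+\big(q(t_1)+q'(-t_1)\big)+\theta(t_2)-\HH(X)(u_2).
\]
The term in parentheses is even because $[q']=[q]$. By Lemma~\ref{LM:split}, $\theta_s\cong\HH(Z)\perp\theta\perp\HH(X)$.
\end{proof}

In particular, the simultaneous vanishing of the obstructions does not depend on the isomorphism chosen to identify $Z'$ with $Z$.

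\subsection{From Stable Isometry to Isometry}

In this subsection $\catD$ is \emph{Krull--Schmidt}: every object is a finite sum of objects with local endomorphism rings. Equivalently, idempotents split and all endomorphism rings are semiperfect. A morphism from an indecomposable object is then either a split monomorphism or in the radical of $\catD$, and the radical is stable under $*$.

The next lemma can be deduced from the extension theorem of \cite{Fi15}. We give a direct proof.

\begin{lem}\label{LM:section}
Let $\theta$ be a hyperbolic form on $V$, and let $\pi:V\to Y$ be a split epimorphism, where $V\cong Y\oplus Y^*$. Then $\pi$ has a section $\ell$ with $\theta(\ell)=0$.
\end{lem}

\begin{proof}
We use induction on the number of indecomposable summands of $Y$, the case $Y=0$ being trivial. Let $S$ be such a summand, let $g=R(\theta)$, and let $\iota:U\to V$ be the kernel of $\pi$. By the Krull--Schmidt Theorem $U^*\cong Y$, and $\pi'=\iota^*g:V\to U^*$ is a second split epimorphism.

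Write $\theta=\HH(X_1)\perp\dots\perp\HH(X_n)$ with each $X_i$ indecomposable. Since $\End(S)$ is local, among the inclusions of the $X_i$ and $X_i^*$ there are $v_1,v_2$, with sources that we identify with $S$, such that $\pi v_1$ and $\pi'v_2$ are split monomorphisms. If $\pi'v_1$ is one too, put $v=v_1$. Failing that, if $\pi v_2$ is one, put $v=v_2$. In the remaining case $v_1\neq v_2$, and modulo the radical $v_2$ factors through $\iota$ while $v_1^*g\iota=0$. So $v_1^*gv_2$ is in the radical, and $v_1,v_2$ belong to different summands $\HH(X_i)$. Put $v=v_1+v_2$.

In all cases $\pi v$ and $\pi'v$ are split monomorphisms. After exchanging some $X_i$ with $X_i^*$, the morphism $v$ is a split monomorphism into $\bigoplus X_i$. Hence $\theta=\HH(S)\perp\theta'$, where $v$ is the inclusion of $S$ and $(V',\theta')$ is hyperbolic.

The kernel of $v^*g$ is $S\oplus V'$, and $v^*g\iota=(\pi'v)^*$ is a split epimorphism. So a section of $\pi$ can be corrected by a morphism into $U$ to land in $S\oplus V'$. Write $Y=\pi v(S)\oplus Y'$. The induced morphism $V'\to Y'$ is then a split epimorphism, and $V'\cong Y'\oplus Y'^*$. By induction it has a section $\ell'$ with $\theta'(\ell')=0$. Now $\theta$ vanishes on $(v,\ell'):S\oplus Y'\to V$, and $\pi\circ(v,\ell')$ is an isomorphism. Composing with its inverse gives $\ell$.
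\end{proof}

\begin{thm}\label{TH:unstable}
Over a Krull--Schmidt form category, stably isometric unimodular forms on isomorphic objects are isometric.
\end{thm}

\begin{proof}
We may assume that both forms $q,q'$ live on $Z$. Put $E=\End(Z)$. A stable isometry yields $a,b\in E$ with $[q']=[q]a$ and $[q]=[q']b$. Then $[q](1-ab)=0$ and $aE+(1-ab)E=E$. Semilocal rings have stable range one \cite[(20.9)]{La}, so some $u=a+(1-ab)x$ is a unit. As $[q']=[q]u$, we may assume that $[q']=[q]$.

By Theorem~\ref{TH:stable}, there is $s=(\gamma,\kappa)\in G_\alpha$ such that $\Psi_s=q^\circ-q$ and $\theta_s\perp\HH(X)$ is hyperbolic for some $X$. Passing from $\alpha$ to $(\alpha,0):P\oplus X\to Z$ replaces $\theta_s$ by $\theta_s\perp\HH(X)$. So we may assume that $\theta_s$ is hyperbolic.

Lemma~\ref{LM:section}, applied to $P\oplus P^*\to P^*$, gives $c:P^*\to P$ with $\theta_s(c\xi,\xi)=0$. With $\beta=\alpha c+\gamma$, this reads $\kappa(\xi)=q(\beta\xi)+\langle c\xi,\xi\rangle$. Therefore
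\[
q^\circ(v)=q(v)+q(\beta\bar\alpha v)+\langle hv,\beta\bar\alpha v\rangle=q(v+\beta\bar\alpha v).
\]
Since $q^\circ$ is unimodular, $1+\beta\bar\alpha$ is left invertible. It is invertible because $E$ is semilocal. Thus $q\cong q^\circ\cong q'$.
\end{proof}

\subsection{Systems of Forms}

We now combine the two steps. Through Theorem~\ref{TH:equiv}, the linear type and the obstructions make sense for arbitrary $Q$-forms.

\begin{thm}\label{TH:systems}
Let $Q$ be a quadratic functor on an additive category $\catC$, and put $\catD=\Pair(\catC,Q)$. Let $q$ be a $Q$-form with pairing $Z$, and put $E=\End(Z)$.
\begin{enumerate}[\rm(i)]
\item A $Q$-form $q'$ of the same linear type as $q$ is stably isometric to $q$ if and only if $\delta(q')=0$ and $\vartheta(q')=0$.
\item Suppose that $E$ is semiperfect, and compute the obstructions in $\catD_Z$. Then a $Q$-form $q'$ is isometric to $q$ if and only if it has the same linear type, $\delta(q')=0$ and $\vartheta(q')=0$.
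\item In {\rm(ii)}, suppose that the right ideal $\{a\in E:[Fq]a=0\}$ has generators $a_1,\dots,a_n$, and put $\alpha=(a_1,\dots,a_n):Z^n\to Z$. Then $\delta$ and $\vartheta$ lie in the cokernels of the homomorphisms
\[
\Psi:G_\alpha\to\tQ(Z)\qquad\text{and}\qquad \ker\Psi\to W(\catD_Z),\quad s\mapsto\cl(\theta_s).
\]
\item If $E$ is complete semilocal, then $W(\catD_Z)$ is a finite direct sum of Witt groups of division rings.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorems~\ref{TH:equiv} and~\ref{TH:stable}. If $E$ is semiperfect, then $\catD_Z$ is Krull--Schmidt, and Theorem~\ref{TH:unstable} gives (ii). In (iii), every morphism of $\catD_Z$ killing $[Fq]$ factors through $\alpha$, so Lemmas~\ref{LM:additive} and~\ref{LM:push} apply. Part (iv) is \eqref{EQ:division}.
\end{proof}

All four parts apply to systems on finitely generated modules over a module-finite algebra over a complete noetherian local ring $K$, with $K$-linear involutions. Indeed, $E$ is then module-finite over $K$, hence noetherian and complete semilocal \cite[Lm.~5.1]{BFM}.

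\begin{example}
(i) Let $q$ be even and unimodular, and let $[q']=[q]$. Then $q\perp\HH(Z)\cong q'\perp(q\perp-q')$. By Theorem~\ref{TH:stable}(i), $\delta(q')=0$, $\Omega(q)=0$ and $\vartheta(q')=\cl(q)-\cl(q')$. So for Eulerian systems, and in particular in the setting of \cite[\S5.1]{BFM}, we recover the reduction of \cite{QSS}.

(ii) In the form category of symmetric bilinear forms on free $\Z_2$-modules, let $q=\langle1\rangle$. Here $T$ is multiplication by $2$, and we may take $\alpha=2$. Then $\Psi_s=4(\kappa+\gamma)$ with $\kappa\equiv\gamma\bmod2$. So for a unit $u$, the obstruction $\delta(\langle u\rangle)$ is $u^{-1}-1$ modulo $8$.
\end{example}

\section{Applications}\label{S:appl}

\subsection{Witt's Cancellation Theorem}

We first list cases where the semiperfect hypothesis holds. They include the settings of \cite[Th.~5.2 and Th.~5.4]{BFM}, without the assumption on $2$.

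\begin{lem}\label{LM:semiperfect}
All endomorphism rings in $\Pair(\catC,Q)$ are semiperfect in each of the following cases.
\begin{enumerate}[\rm(1)]
\item All endomorphism rings in $\catC$ are semiprimary.
\item $K$ is a finite product of henselian local rings, $\catC$ is a $K$-category, and $b(\lambda,1)=b(1,\lambda)$ for all $b$ and all $\lambda\in K$. Moreover, either the $\Hom$-modules of $\catC$ are finitely generated, or $\catC$ is a category of modules that are finitely generated over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $E=\End(X,Y,b)$ is the subring of $\End(X)\times\End(Y)^{\mathrm{op}}$ centralizing $b$ in the triangular ring built from the bimodule $B(X,Y)$. In case (1), such a subring is semiprimary by \cite[Th.~4.6]{Fi13}, as in the proof of \cite[Th.~5.4]{BFM}.

In case (2), $E$ is a $K$-subalgebra. It is integral over $K$ by the Cayley--Hamilton Theorem, and by Nakayama's Lemma its families of nonzero orthogonal idempotents have bounded size. So $1$ is a sum of orthogonal primitive idempotents $e$. For $x\in eEe$, the finite $K$-algebra generated by $x$ and $e$ is a product of local rings with no nontrivial idempotent, hence local. Thus $x$ or $e-x$ is a unit, and $eEe$ is local.
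\end{proof}

Say that a $Q$-form $r$ is \emph{dominated} by $q$ if $[Fr]=[Fq]f$ for some morphism $f$ of pairings. This holds if $r$ is Eulerian, with $f=0$. By the additivity of $[Fq]f$ in $f$, it also holds if $r$ is an orthogonal summand of $q\perp\dots\perp q$.

\begin{thm}\label{TH:cancel}
Suppose that all endomorphism rings in $\Pair(\catC,Q)$ are semiperfect.
\begin{enumerate}[\rm(i)]
\item If $q\perp r\cong q'\perp r$ and $r$ is dominated by both $q$ and $q'$, then $q\cong q'$.
\item If $q\perp q\cong q\perp q'\cong q'\perp q'$, then $q\cong q'$.
\item A $Q$-form $r$ cancels from all orthogonal sums if and only if it is Eulerian.
\end{enumerate}
\end{thm}

\begin{proof}
We work in the idempotent completion of $\Pair(\catC,Q)$, which is Krull--Schmidt, and omit $F$ from the notation.

(i) The pairings of $q$ and $q'$ are isomorphic by the Krull--Schmidt Theorem. Adding $-r$ and using Lemma~\ref{LM:absorb}, we see that $q$ and $q'$ are stably isometric. Apply Theorem~\ref{TH:unstable}.

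(ii) Take $r=q$ in (i).

(iii) Eulerian forms cancel by (i). Conversely, Lemma~\ref{LM:absorb} gives $r\perp(r\perp-r)\cong r\perp\HH(X)$, where $X$ is the pairing of $r$. If $r$ cancels, then $r\perp-r$ is hyperbolic, so $r$ is even.
\end{proof}

\subsection{Henselian Rings}

The next theorem shows that the hypothesis on the base ring in Lemma~\ref{LM:semiperfect}(2) is the weakest possible among local rings. The counterexample is in the spirit of Keller's \cite{Ke}.

\begin{thm}\label{TH:hensel}
Let $K$ be a commutative local ring, and consider finite systems of quadratic forms on free $K$-modules of finite rank. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $K$ is henselian.
\item Stably isometric systems with isomorphic pairings are isometric.
\item Eulerian systems cancel from orthogonal sums.
\end{enumerate}
In particular, if $2\in K^\times$, then Witt cancellation holds for systems of quadratic forms over $K$ if and only if $K$ is henselian.
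\end{thm}

\begin{proof}
Condition (a) implies (b) and (c) by Lemma~\ref{LM:semiperfect} and Theorems~\ref{TH:unstable} and~\ref{TH:cancel}. Suppose that $K$ is not henselian, and let $\mathfrak m$ be its maximal ideal. Then there is a monic polynomial $f$ such that, for $S=K[X]/(f)$, some idempotent of $S/\mathfrak mS$ does not lift to $S$ \cite[Ch.~I]{Ra}. Represent it by $e\in S$, and put $c=e^2-e\in\mathfrak mS$.

Let $A=K\oplus S\varepsilon$, with product determined by $(s\varepsilon)(s'\varepsilon)=css'\varepsilon$. This is a commutative $K$-algebra, free of finite rank. It is local, because $S\varepsilon$ has square zero modulo $\mathfrak m$. We make $S$ an $A$-module through $\rho:A\to S$, $\rho(k+s\varepsilon)=k+cs$. Consider the $A$-valued quadratic maps
\[
q_0(x,y)=x^2+xy,\qquad q_1(x,y)=x^2+xy-\varepsilon y^2,\qquad r(s,t)=st\varepsilon
\]
on $A^2$, $A^2$ and $S^2$. Choosing a basis of $A$, we view them as systems over $K$. The system $r$ is split. The polar forms of $q_0$ and $q_1$ are nonsingular over $A$, so their pairings are isomorphic. It suffices to show that $q_0\perp r\cong q_1\perp r$ and $q_0\not\cong q_1$.

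The map $(x,y)\mapsto(x,y,\rho(y),-\rho(y))$ embeds $q_1$ in $q_0\perp r$. Its orthogonal complement is given by $y=-2x$ and $x=d\varepsilon$, where $d=s-t$. The form on the complement is
\[
(st-cd^2)\varepsilon=(t+ed)\big(t+(1-e)d\big)\varepsilon.
\]
This is isometric to $r$, because $(1-2e)^2=1+4c$ is a unit. Thus $q_0\perp r\cong q_1\perp r$.

An isometry between $q_0$ and $q_1$ preserves their nonsingular $A$-bilinear polar forms, so it is $A$-linear. If one exists, then $q_1$ vanishes on a unimodular vector $(x,y)$. Here $y$ must be a unit, so $w^2+w=\varepsilon$ for some $w\in A$. The $K$-component of $w$ is $0$ or $-1$. Replacing $w$ by $-1-w$ if necessary, we may assume that $w\in S\varepsilon$. Then $w_0=\rho(w)\in\mathfrak mS$ satisfies $w_0^2+w_0=e^2-e$, that is, $(e+w_0)(e-w_0-1)=0$. Hence $(e+w_0)/(1+2w_0)$ is an idempotent congruent to $e$ modulo $\mathfrak mS$, a contradiction.
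\end{proof}

\subsection{The Weak Hasse Principle}

In characteristic not $2$, a system of quadratic forms with $W(\catD_Z)=0$ is determined by its pairing $Z$, and isomorphism of pairings descends along field extensions \cite[Lm.~5.21]{BFM}. So the failures of the weak Hasse principle studied in \cite{B87} all come from forms over division algebras. In characteristic $2$ the additive obstruction is a second source.

Let $k$ be a field of characteristic $2$, let $n\geq2$, and let $\Phi:k^n\to k^n$ have components $\Phi_j(v)=\sum_ia_{ij}v_i^2$. For $w\in k^n$, let $q_w$ be the system on $k\times k^n$ consisting of the $n+1$ quadratic forms
\[
\lambda^2,\qquad w_j\lambda^2+\lambda v_j+\Phi_j(v)\quad(1\leq j\leq n).
\]

\begin{prp}\label{PR:additive}
The systems $q_w$ have the same pairing $Z$ and the same linear type, and $W(\catD_Z)=0$. Over an extension field $L$, the system $q_w$ is isometric to $q_0$ if and only if $x+\Phi(x)=w$ has a solution in $L^n$.
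\end{prp}

\begin{proof}
The nonzero polar forms are the components of $\lambda v'+\lambda'v$, independently of $w$. Since $n\geq 2$, the endomorphisms of $Z$ are the pairs $(\phi,\psi)$ with
\[
\phi(\lambda,v)=(a\lambda,\lambda c+a'v),\qquad\psi(\lambda,v)=(a'\lambda,\lambda c+av),
\]
where $a,a'\in k$ and $c\in k^n$. So $\End(Z)$ modulo its radical is $k\times k$ with the exchange involution, and $W(\catD_Z)=0$ by \eqref{EQ:division}. For $a=a'=0$ and $c=w$ we get $\widetilde T(\phi,\psi)=(0,q_w-q_0)$. Hence the linear types agree.

An isometry $q_w\to q_0$ preserves $\lambda^2$, so it sends $(1,0)$ to some $(1,x)$. Evaluating the other forms gives $w=x+\Phi(x)$. Conversely, a solution $x$ gives the isometry $(\lambda,v)\mapsto(\lambda,v+\lambda x)$.
\end{proof}

By Theorem~\ref{TH:systems}, $\delta(q_w)$ vanishes exactly when $x+\Phi(x)=w$ is solvable. So every equation of this shape occurs as an additive obstruction. We apply this to a classical device: three quadratic extensions, one of which splits at each place.

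\begin{cor}\label{CR:hasse}
Over $k=\F_2(t)$ there are two systems of six quadratic forms in six variables that are isometric over every completion of $k$ but not over $k$, although they have the same linear type and $W(\catD_Z)=0$.
\end{cor}

\begin{proof}
Put $a_1=t$, $a_2=t^{-1}$, $a_3=a_1+a_2$ and $\wp(x)=x^2+x$. Take $w=(0,0,0,0,a_3)$ and
\[
\Phi(x)=\big(x_1^2,\ x_2^2,\ x_3^2+a_1x_1^2,\ x_4^2+a_2x_2^2,\ x_5^2+a_3(x_1^2+x_2^2)\big).
\]
The equation $x+\Phi(x)=w$ says that $x_1,x_2\in\F_2$ and
\[
\wp(x_3)=a_1x_1,\qquad\wp(x_4)=a_2x_2,\qquad\wp(x_5)=a_3(1+x_1+x_2).
\]
It is solvable over $L$ exactly when some $a_i$ lies in $\wp(L)$. This fails for $L=k$, since each $a_i$ has a simple pole. By Hensel's Lemma it holds at $t=0$ for $a_1$, and at $t=\infty$ for $a_2$. At any other place the $a_i$ are integral with sum zero, and $\wp$ has cokernel of order $2$ on the residue field. So Hensel's Lemma applies to one of them.
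\end{proof}

\end{document}
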